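# A short proof of non-uniqueness for the anisotropic Calderón problem with disjoint data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daudé, Kamran and Nicoleau showed that the fixed-frequency Calderón problem with disjoint data has a conformal gauge invariance, and that on warped cylinders uniqueness fails even modulo this gauge. We derive both theorems from two short lemmas. The proof uses neither separation of variables nor inverse spectral theory, and it extends the second theorem from warped cylinders to all compact manifolds with separated measurement sets. A separate direct computation recovers their isospectral examples.

## 1. Results

### Setting

Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\ge3$ unless stated otherwise. Fix $\lambda\in\mathbb R$ and disjoint nonempty open sets $\Gamma_D,\Gamma_N\subset\partial M$.

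For real $V\in L^\infty(M)$, call $(g,V)$ *regular* if $\lambda$ is not a Dirichlet eigenvalue of $-\Delta_g+V$. The partial Dirichlet-to-Neumann (DN) map is then
$$
\Lambda_{g,V}\psi=\partial_{\nu_g}u|_{\Gamma_N},\qquad (-\Delta_g+V-\lambda)u=0,\quad u|_{\partial M}=\psi ,
$$
where $\psi\in H^{1/2}(\partial M)$ is supported in $\Gamma_D$ and $\nu_g$ is the outer unit normal. By density it suffices to consider $\psi\in C_c^\infty(\Gamma_D)$, for which $u\in H^2(M)$. When $V=0$ we omit it.

For a smooth function $c>0$ on $M$, put
$$
W_g(c)=c^{2-n}\Delta_g c^{n-2}+\lambda(1-c^4).
$$
The *gauge transformations* of [2] are the changes $g\mapsto c^4g$ with
$$
W_g(c)=0\ \text{ in }M,\qquad c=1\ \text{ on }\Gamma_D\cup\Gamma_N. \tag{1}
$$
A *warped cylinder* is a manifold $M=[0,1]\times K$, with $K$ closed, carrying a metric $g=f(x)^4(dx^2+g_K)$, where $f>0$ is smooth.

### Previous work

Extending their examples in dimensions two and three [1], Daudé, Kamran and Nicoleau proved two main theorems in [2]. We use the numbering of the arXiv version.

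* **[2, Theorem 2.1].** If $g$ is regular and $\overline{\Gamma_D\cup\Gamma_N}\ne\partial M$, then (1) has infinitely many solutions, and they satisfy $\Lambda_{c^4g}=\Lambda_g$. The permitted boundary values are those in Theorem A below.
* **[2, Theorem 4.1].** Let $(M,g)$ be a warped cylinder with $\Gamma_D,\Gamma_N$ in different ends. For every $\lambda$ there are infinitely many pairs $c^4g,\tilde c^4g$ that are not gauge related and have the same partial DN map.

The first proof constructs lower and upper solutions case by case. The second separates variables and expresses the DN map through a Sturm–Liouville characteristic function. It then uses Hadamard factorization, spectral asymptotics and the isospectral deformations of Pöschel and Trubowitz [6]. Finally it converts potentials into metrics with further lower and upper solutions.

The survey [3] follows the same approach, and I know of no simpler proof in the literature. Ylinen's recent counterexamples [8] concern a different problem, with interior wave data on closed manifolds.

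### What is proved here

**Theorem A.** *Let $g$ be regular. Let $\eta>0$ be smooth on $\partial M$ and equal to $1$ on $\Gamma_D\cup\Gamma_N$, with $\eta\le1$ if $\lambda<0$. Then (1) has a smooth positive solution with $c|_{\partial M}=\eta$. For every such solution, $c^4g$ is regular and $\Lambda_{c^4g}=\Lambda_g$. If $\overline{\Gamma_D\cup\Gamma_N}\neq\partial M$, this yields a continuum of pairwise non-isometric metrics.*

**Theorem B.** *Let $(M,g)$ and $\lambda$ be arbitrary, and suppose $\overline{\Gamma_D}\cap\overline{\Gamma_N}=\emptyset$. Then there are smooth, regular, pairwise non-isometric metrics $g_s=c_s^4g$, $0<s\le1$, all with the same partial DN map. No two are related by any composition of gauge transformations and diffeomorphisms fixing $\Gamma_D\cup\Gamma_N$ pointwise. If $g$ is regular, one can take $g_1=g$.*

Theorem A is [2, Theorem 2.1]. Theorem B contains [2, Theorem 4.1], since subsets of different ends have disjoint closures. It is stronger in that it needs no product structure, allows a connected boundary, and applies to any given regular metric.

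There are two simplifications.

1. One truncation argument replaces all the constructions of lower and upper solutions.
2. The conformal factor need not equal $1$ on the measurement sets. It can equal constants $a$ on $\Gamma_D$ and $b$ on $\Gamma_N$, provided $a^{n-2}=b^n$. This replaces the entire spectral argument.

Truncation is a standard device. The relation between $a$ and $b$ appears in the work of Yi and Zhang [7] on boundary determination for Lorentzian wave operators with potentials. Its use to prove Theorem B is, to my knowledge, new.

Sections 2 and 3 contain the complete proofs of Theorems A and B. The particular examples built in [2] have extra properties not listed in its Theorem 4.1: the factors equal $1$ on the measurement sets, and their potentials $W_g(c)$ differ. So that nothing is lost, Section 4 gives a short direct proof of that version too.

We use only the following general tools [5]:

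* solvability and regularity for the linear Dirichlet problem;
* the weak and strong maximum principles;
* Schauder's theorem that a continuous self-map of a Banach space with relatively compact range has a fixed point.

## 2. Two lemmas

The first lemma is the classical conformal change of variables. The case $a=b=1$ is the one used in [2].

**Lemma 1.** *Let $c>0$ be smooth and equal to constants $a$ on $\Gamma_D$ and $b$ on $\Gamma_N$. Then $c^4g$ is regular if and only if $(g,W_g(c))$ is, and in that case*
$$
\Lambda_{c^4g}=a^{n-2}\,b^{-n}\,\Lambda_{g,W_g(c)} .
$$

*Proof.* Put $w=c^{n-2}$. We have
$$
\Delta_{c^4g}u=c^{-2n}\operatorname{div}_g(w^2\nabla u)=c^{-n-2}\big(\Delta_g(wu)-u\,\Delta_gw\big),
$$
and therefore
$$
(-\Delta_{c^4g}-\lambda)u=c^{-n-2}\big(-\Delta_g+W_g(c)-\lambda\big)(wu). \tag{2}
$$
So $u\mapsto v=wu$ is a bijection between the solutions of the two equations. It preserves zero boundary values, which proves the first claim.

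If $u$ has boundary value $\psi$ supported in $\Gamma_D$, then $v$ has boundary value $a^{n-2}\psi$. On $\Gamma_N$ we have $v=0$, so there
$$
\partial_{\nu_{c^4g}}u=c^{-2}\,\partial_{\nu_g}(v/w)=b^{-n}\,\partial_{\nu_g}v. \qquad\square
$$

**Lemma 2.** *Let $V\ge0$ be smooth on $M$. Let $\eta>0$ be smooth on $\partial M$, with $\eta\le1$ if $\lambda<0$. Then there is a smooth $c>0$ with $W_g(c)=V$ and $c|_{\partial M}=\eta$.*

*Proof.* In terms of $w=c^{n-2}$, the problem is
$$
-\Delta_gw=F(\cdot,w),\quad w|_{\partial M}=\eta^{n-2},\qquad\text{where } F(y,t)=\lambda\big(t-t^{\frac{n+2}{n-2}}\big)-V(y)\,t. \tag{3}
$$
Let $m=\max(1,\max\eta^{n-2})$, so that $m=1$ if $\lambda<0$. Then $F(\cdot,0)=0$ and $F(\cdot,m)\le0$.

For $z\in C(M)$, write $\bar z=\min(m,\max(0,z))$, and let $Sz$ solve the linear problem
$$
-\Delta_g(Sz)=F(\cdot,\bar z),\qquad Sz|_{\partial M}=\eta^{n-2}.
$$
The right-hand side is bounded independently of $z$. By the $W^{2,q}$ estimate with $q>n$, the map $S:C(M)\to C(M)$ is continuous and its range is bounded in $C^1(M)$. Hence $S$ has a fixed point $w$. Since $F(\cdot,\bar w)$ is Lipschitz, $w\in C^2(M)$.

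The function $w$ is harmonic on $\{w<0\}$ and subharmonic on $\{w>m\}$. Neither set meets $\partial M$, so both are empty by the maximum principle. Thus $\bar w=w$, and $w$ solves (3).

Finally, $0\le w\le m$ gives $\Delta_gw\le Cw$ for some constant $C>0$. Since $w>0$ on $\partial M$, the strong maximum principle gives $w>0$ on $M$. As $F$ is smooth for $t>0$, elliptic regularity gives $w\in C^\infty(M)$. $\square$

## 3. Proofs of the main theorems

Suppose $g$ is regular. Given a smooth $\chi\ge0$ on $\partial M$ with $\chi\not\equiv0$, Lemma 2 provides smooth positive functions $c_s$ with
$$
W_g(c_s)=0,\qquad c_s|_{\partial M}=s^{\chi}\qquad(0<s\le1). \tag{4}
$$
We take $c_1=1$. The boundary volume of $g_s=c_s^4g$ is $\int_{\partial M}s^{2(n-1)\chi}\,dS_g$, which is strictly increasing in $s$. So the metrics $g_s$ are pairwise non-isometric.

**Proof of Theorem A.** Existence is Lemma 2 with $V=0$. Regularity and equality of the DN maps are Lemma 1 with $a=b=1$. For the last assertion, use (4) with $\chi$ supported outside $\overline{\Gamma_D\cup\Gamma_N}$. $\square$

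**Proof of Theorem B.** If $g$ is not regular, multiply it by a constant so small that its first Dirichlet eigenvalue exceeds $\lambda$. We may therefore assume that $g$ is regular.

Since the closures of $\Gamma_D$ and $\Gamma_N$ are disjoint, we can use (4) with
$$
\chi=n\ \text{ on }\Gamma_D,\qquad \chi=n-2\ \text{ on }\Gamma_N .
$$
By Lemma 1, each $g_s$ is regular and
$$
\Lambda_{g_s}=(s^{n})^{n-2}\,(s^{n-2})^{-n}\,\Lambda_g=\Lambda_g .
$$
Gauge transformations preserve the metric induced on $\Gamma_D$, and so do diffeomorphisms fixing $\Gamma_D$ pointwise. But $g_s$ induces $s^{4n}g|_{T\Gamma_D}$, which is different for each $s$. $\square$

**Example.** For $n=3$ and $\lambda=0$, the metrics $\big((1-x)s^3+xs\big)^4(dx^2+g_K)$ on $[0,1]\times K$ all have the same DN map from $\{x=0\}$ to $\{x=1\}$.

**Remark 1.** Part 1 of conjecture (Q5) in [2, Section 5] asserts uniqueness modulo (1) and diffeomorphisms when $\partial M$ is connected. Theorem B, applied to a ball with two separated boundary caps, disproves this as stated. The gauge in that conjecture must at least be enlarged to allow $a^{n-2}=b^n$.

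**Remark 2.** We measure $\partial_\nu u$, as in [2]. If one measures the flux density $\partial_\nu u\,dS$ instead, the factor in Lemma 1 becomes $(ab)^{n-2}$. Use Lemma 2 with $V=0$ and boundary values at most $1$ such that $a=e^{-t}$ and $b=e^{t-1}$, for $0\le t\le1$. This again gives a continuum of gauge-inequivalent metrics with the same data.

## 4. Factors equal to one on the boundary

This section is not needed for Theorems A and B. It recovers the specific examples of [2], which remain counterexamples after the gauge is enlarged as in Remark 1.

Let $(M,g)$ be a warped cylinder of dimension $n\ge2$, with $\Gamma_D$ and $\Gamma_N$ in different ends. Let $V=V(x)$ be real and bounded, with $(g,V)$ regular. Primes denote $x$-derivatives. Put
$$
h=f^{n-2},\qquad H=-\partial_x^2+h''/h+(V-\lambda)f^4 .
$$
Let $\phi\in W^{2,\infty}(0,1)$ be any real Dirichlet eigenfunction of $H$, with $H\phi=E\phi$ and $\int_0^1\phi^2=1$. For $\tau>-1$ define
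$$
\theta(x)=1+\tau\int_x^1\phi^2>0,\qquad V_\tau=V-2f^{-4}(\log\theta)'' .
$$
These are the potentials that [2] takes from [6], with $\tau=e^t-1$. They are pairwise distinct. Indeed, $\log\theta$ and its derivative vanish at $x=1$, so $V_\tau$ determines $\theta$, and $\theta(0)=1+\tau$.

**Theorem C.**

1. *For every $\tau>-1$, the pair $(g,V_\tau)$ is regular and $\Lambda_{g,V_\tau}=\Lambda_{g,V}$.*
2. *Let $n\geq 3$, and let $V$ also be smooth and positive; the choice $V=|\lambda|+1$ always qualifies. For all small $|\tau|$ there is a smooth $c_\tau>0$ with $c_\tau|_{\partial M}=1$ and $W_g(c_\tau)=V_\tau$. The metrics $c_\tau^4g$ are regular and have the same partial DN map, and no two are gauge related.*

Part 1 is [2, Theorem 3.1]. We prove it by mapping solutions to solutions explicitly. The map is the transformation operator of the classical double commutation method (see [4]), applied directly on the cylinder. We verify every property that we use.

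*Proof of 1.* Identity (2) also holds for $n=2$. Applied to the product metric and the factor $f$, it gives
$$
(-\Delta_g+V-\lambda)u=f^{-n-2}P(hu),\qquad P=H-\Delta_K .
$$
Put $r=\tau/\theta$ and $\rho=r\phi$. Since $\rho\phi=-(\log\theta)'$, the corresponding operators for $V_\tau$ are
$$
\tilde H=H+2(\rho\phi)',\qquad \tilde P=\tilde H-\Delta_K .
$$
From $r'=r^2\phi^2$ we get
$$
\rho''-r\phi''=r''\phi+2r'\phi'=2rr'\phi^3+4r^2\phi^2\phi'=2(\rho\phi)'\rho ,
$$
and hence $\tilde H\rho=rH\phi=E\rho$.

Let $\{x=x_0\}$, with $x_0\in\{0,1\}$, be the end containing $\Gamma_N$. Define
$$
Jv(x,\omega)=\int_{x_0}^x\phi(\xi)\,v(\xi,\omega)\,d\xi,\qquad Tv=v+\rho\,Jv .
$$
The operator $T$ preserves $H^2(M)$ and commutes with $\Delta_K$. It is invertible on $L^2(M)$, being the identity plus a Volterra operator with bounded kernel. Since $\rho$ vanishes at both ends and $Jv$ vanishes at $x_0$,
$$
Tv=v\ \text{ on }\partial M,\qquad (Tv)'=v'\ \text{ on }\{x=x_0\}. \tag{5}
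$$

Let $v\in H^2(M)$ vanish on $\{x=x_0\}$. Two integrations by parts give $JHv=EJv+\phi'v-\phi v'$. Therefore
$$
\begin{aligned}
\tilde HTv&=Hv+2(\rho\phi)'v+E\rho Jv-2\rho'\phi v-\rho(\phi v)'\\
&=Hv+\rho\,(EJv+\phi'v-\phi v')=THv ,
\end{aligned}
$$
and so
$$
\tilde PTv=TPv. \tag{6}
$$

By hypothesis, $P$ maps $H^2\cap H^1_0$ onto $L^2$. By (5) and (6), so does $\tilde P$. Being self-adjoint for the product measure, $\tilde P$ is then injective. Thus $(g,V_\tau)$ is regular.

Now let $u$ solve the equation for $V$ with boundary value $\psi\in C_c^\infty(\Gamma_D)$. Then $u$ vanishes on $\{x=x_0\}$, so by (6) the function $h^{-1}T(hu)$ solves the equation for $V_\tau$. By (5) it has the same boundary value as $u$, and the same normal derivative on $\Gamma_N$. $\square$

*Proof of 2.* For small $|\tau|$, the potential $V_\tau$ is smooth and positive. Lemma 2 with $\eta=1$ gives $c_\tau$. By Lemma 1 and part 1, the metric $c_\tau^4g$ is regular and its partial DN map is $\Lambda_{g,V}$.

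For any smooth $d>0$, substituting $u=d^{n-2}$ in (2) gives
$$
W_{c^4g}(d)=c^{-4}\big(W_g(cd)-W_g(c)\big).
$$
Hence, for $\sigma\ne\tau$,
$$
W_{c_\tau^4g}(c_\sigma/c_\tau)=c_\tau^{-4}(V_\sigma-V_\tau)\not\equiv0 .
$$
So the factor relating the two metrics does not satisfy the differential equation in (1). $\square$
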